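\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
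\newtheorem*{hypU}{Hypothesis $\mathrm{U}(L)$}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Hilbert's tenth problem over $\Q(\mu_{p^\infty})$]{Twists of $X_0(49)$ and Hilbert's tenth problem over $\Q(\mu_{p^\infty})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11U05; Secondary 11G05, 11J97, 11R23}
\keywords{Hilbert's tenth problem, Diophantine set, cyclotomic field, descent, quadratic twist, $abc$ conjecture}

\begin{abstract}
Let $L$ be an abelian extension of $\Q$, real or not, in which only finitely many primes ramify. Assuming the uniform $abc$ inequality for elements of $L$, we prove that $\Z$ is Diophantine in the field $L$, so that Hilbert's tenth problem over $L$ is undecidable. A $2$-descent over $\Q$ lets us impose congruences at all the places where a given element has odd valuation. A descent on quadratic twists of $X_0(49)$ over $L$ then controls the discriminant term in the $abc$ inequality.
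\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $L$ be a subfield of $\Qbar$. A subset of $L^n$ is {\em Diophantine} if it is a coordinate projection of the set of solutions in $L$ of a finite system of polynomial equations over $L$. {\em Hilbert's tenth problem over $L$} asks for an algorithm deciding whether a system with integer coefficients has a solution in $L$.

For $t \in \Qbar$ and $F=\Q(t)$, let $h(t)$ be the absolute logarithmic height, and put
\[
 \delta(t)=\frac{\log|\disc F|}{[F:\Q]}, \qquad
 \nu(t)=\sum_{\qq} \frac{\log \mathbf{N}\qq}{[F:\Q]} \quad (t\ne 0,1),
\]
the sum being over the primes $\qq$ of $F$ at which $t$ reduces to $0$, $1$ or $\infty$.

\begin{hypU}
For every $\varepsilon>0$ there is a constant $C$ such that
\[
 h(t) \le (1+\varepsilon)\,\nu(t) + C\,(1+\delta(t))
 \qquad\text{for all } t \in L\setminus\{0,1\}.
\]
\end{hypU}

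This is a weak case of the uniform $abc$ conjecture of \cite{GS}, which allows all $t\in\Qbar\setminus\{0,1\}$ and has $1+\varepsilon$ as the coefficient of $\delta(t)$.

\begin{theorem}\label{T:main}
Let $L$ be an abelian extension of $\Q$ ramified at only finitely many primes, for instance $\Q(\mu_{p^\infty})$. Assume $\mathrm{U}(L)$. Then $\Z$ is Diophantine in $L$, and Hilbert's tenth problem over $L$ is undecidable.
\end{theorem}

Part of the argument applies also to fields such as class field towers.

\begin{theorem}\label{T:towers}
Let $L$ be a Galois extension of $\Q$ on which $\delta$ is bounded. Suppose that there is an elliptic curve $A$ over $\Q$ with $A(\Q)$ infinite and $A(L)$ finitely generated. Assume $\mathrm{U}(L)$. Then the conclusions of Theorem~\ref{T:main} hold for $L$.
\end{theorem}

Both theorems are conditional: we do not prove $\mathrm{U}(L)$. OpenAI has announced a proof of the $abc$ conjecture over number fields (see \cite{NF}), but we have not verified that it gives this dependence on the field, and the inequality for each number field separately is not enough for our argument. The hypothesis enters only through Lemma~\ref{L:height}.

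Besides published results, we use two theorems from recent preprints.

\begin{theorem}[{\cite[Theorem~1.1]{OAIconverse}}]\label{T:converse}
If an elliptic curve over $\Q$ has a rational point of order $2$, and its $2^\infty$-Selmer group has corank $0$ or $1$, then its Shafarevich--Tate group is finite.
\end{theorem}

\begin{theorem}[{\cite[Theorem~A]{NF}}]\label{T:NF}
For every number field $K$, the set $\Z$ is Diophantine in $K$.
\end{theorem}

For general $K$, the proof of Theorem~\ref{T:NF} relies on the announced $abc$ theorem. We need Theorem~\ref{T:NF} only in the last step: our own task is to show that some number field is Diophantine in $L$.

\subsection{Previous work on Hilbert's tenth problem}

The problem over the ring of integers of a number field was settled by Koymans and Pagano \cite{KP} and by Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}. The results for fields are from 2026. OpenAI \cite{OAIHTP} proved undecidability over $\Q$, and Bhargava and Burungale \cite{BB} gave a Diophantine definition of $\Z$ in $\Q$. Pasten and Vidaux \cite{PV} treated quadratic fields under the $abc$ conjecture, and \cite{NF} treats all number fields.

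In infinite degree, there are Diophantine definitions of $\Z$ in many rings of integers; see \cite{MRS24,MRS26}. For the fields of Theorem~\ref{T:main}, Shlapentokh \cite{Shl18} gave a first-order definition of $\Z$, which uses universal quantifiers. We know of no existential definition for the field $\Q(\mu_{p^\infty})$ in the literature, even a conditional one.

Several ideas below are borrowed. A Diophantine condition that holds for integers and excludes poles of odd order was first constructed in \cite{OAIHTP}, and \cite{BB} obtains one from a pair of quadratic twists. Section~\ref{S:odd} gives a version valid over $L$, using a different curve. Controlling two Selmer groups with auxiliary primes goes back to \cite{SSD}. Forcing an element into a subfield by congruences with quantities coming from an elliptic curve is the ``weak vertical method''; see \cite{Denef,Poo02,Shl07}. Lemma~\ref{L:height} is Elkies's deduction of Mordell from $abc$ \cite{Elkies}, applied to a line with five points of multiplicity $2$ in the sense of Darmon and Granville \cite{DG}.

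\subsection{Why $\Q(\mu_{p^\infty})$ is harder than a number field}

There are two reasons.

\subsubsection{The discriminant is unbounded}
A congruence forces $x$ into a subfield only if the modulus is large compared with the height of $x$. The $abc$ inequality bounds that height in terms of a modulus {\em and} $\delta(x)$, and $\delta$ is unbounded on $L$. So we must show that the modulus also bounds the field of definition of $x$. For this we view $x$ as a point on a quadratic twist of an elliptic curve.

\subsubsection{The twists are not defined over $\Q$}
The twisting parameter is an unknown element of $L$, so the finite generation theorem of Kato and Rohrlich \cite{Kato,Rohrlich} does not apply. A plain $2$-descent gives no finiteness either, since $L$ has infinitely many quadratic extensions unramified outside $2$. We use instead one of the two endomorphisms of degree $2$ of $X_0(49)$, up to sign. It is \'etale at half of the places above $2$, and this cuts the relevant extensions down to a finite number.

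\section{Notation}\label{S:notation}

Write $\GG_F=\Gal(\Qbar/F)$ for $F\subseteq\Qbar$. The Jacobi symbol is $(a/b)$, and the Hilbert symbol at $p$ is $(a,b)_p$. Dimensions are over $\F_2$.

Throughout, $L$ is a Galois extension of $\Q$, unramified outside a finite set $S$ of primes containing $2$ and $3$. A {\em good place} is a valuation $v$ of $L$ above a prime not in $S$. Its value group is $\Z$, and we put $v(0)=\infty$.

Fix a prime $\ell\notin S$, and put
\[
 f(x)=g_1(x)=x^3+21x^2+112x, \qquad g_2(x)=x-1, \qquad g_3(x)=\ell.
\]
Let $L^\circ$ be the set of $x\in L$ with $g_1(x)g_2(x)\ne0$. For $x\in L^\circ$, let $N(x)$ be the product of the rational primes lying under a good place at which some $g_i(x)$ has odd valuation. Since $\ell\mid N(x)$, we have $\log N(x)\ge1$.

\section{Detecting odd valuations}\label{S:odd}

\subsection{A family of twists}

For $n\ne0$, consider the $2$-isogenous elliptic curves
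\[
 C_n\colon y^2=x(x+n)(x+4n), \qquad C_n'\colon y^2=x(x-n)(x-9n).
\]

\begin{lemma}\label{L:even}
Let $v$ be a discrete valuation of a field, with $v(2)=0$ and $v(n)$ even. If $(x,y)$ is a point of $C_n$ over that field with $x\ne0$, then $v(x)$ is even.
\end{lemma}

\begin{proof}
After scaling $x$ and $n$ by the same square, we have $v(n)=0$. If $v(x)>0$, then $2v(y)=v(x)$. If $v(x)<0$, then $2v(y)=3v(x)$.
\end{proof}

We recall descent by $2$-isogeny \cite[X.4]{Silverman}. Let $n\in\Q^\times$. For $p\le\infty$, the $x$-coordinate induces homomorphisms from $C_n(\Q_p)$ and $C_n'(\Q_p)$ to $\Q_p^\times/\Q_p^{\times2}$; for these curves $O$ and $(0,0)$ both map to $1$. Call the images $W_p$ and $W_p'$. By Tate local duality they are orthogonal complements for the Hilbert symbol. Let $\Sel(n)$ and $\Sel'(n)$ be the groups of classes in $\Q^\times/\Q^{\times2}$ lying in every $W_p$ and in every $W_p'$, respectively. The points of order $2$ show that $-n\in\Sel(n)$ and $n\in\Sel'(n)$.

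\begin{lemma}\label{L:local}
Let $n\equiv13\pmod{24}$ be positive and squarefree.
\begin{enumerate}
\item[(a)] We have $W_\infty=\{\pm1\}$ and $W'_\infty=\{1\}$.
\item[(b)] If $p\mid n$, then $W_p=\{\alpha:(\alpha,n)_p=1\}$ and $W'_p=\{\alpha:(\alpha,-n)_p=1\}$.
\item[(c)] If $p\nmid 2n$, then $W_p$ and $W_p'$ both consist of the classes of units.
\item[(d)] The group $W_2$ consists of the classes of units, and $W_2'=\{1,5\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from $-n\in W_p$, $n\in W_p'$ and duality. For $p\ge5$, part (c) holds because the reduction is good. For $p=3$, use Lemma~\ref{L:even}, the fact that $-n$ is a nonsquare unit, and duality.

For (d), let $x\in\Q_2$ have odd valuation. If $v_2(x)\ne1$, then $x(x+n)(x+4n)$ has odd valuation. If $x=2u$ with $u$ a unit, then this product is $4u(2u+n)(u+2n)$, and $u(2u+n)(u+2n)\equiv n\equiv5\pmod 8$. In neither case is it a square, so $W_2$ contains only unit classes. It contains $-n\equiv3\pmod 8$. For $x=20-n\equiv7\pmod8$ we have $x(x+4n)\equiv5\pmod8$ and $x+n=20$, so $W_2$ contains $7$ too. This determines $W_2$, and duality gives $W_2'$.
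\end{proof}

\subsection{Prescribing a class on two twists}

\begin{proposition}\label{P:two twists}
Let $c\equiv1\pmod{24}$ be a positive integer, and let $b=1-144c$. Then there is an $n\in\Q^\times$ such that each of $C_n$ and $C_{nc}$ has a rational point with $x$-coordinate in $b\,\Q^{\times2}$.
\end{proposition}

\begin{proof}
Let $b_0$ and $c_0$ be the squarefree parts of $-b$ and $c$. They are coprime, with $b_0\equiv-1$ and $c_0\equiv1\pmod{24}$. From $b+144c=1$ we see that $-b_0$ is a square modulo each prime dividing $c_0$, and that $c_0$ is a square modulo each prime dividing $b_0$.

\medskip
\noindent{\em Step 1: Auxiliary primes.}
Fix a prime $p_0\mid b_0$. For each prime $p\mid b_0c_0$ other than $p_0$, use Dirichlet's theorem to choose a new prime $q_p\equiv1\pmod{24}$. We require that the $q_p$ be squares modulo one another, and that the set of primes dividing $b_0c_0$ modulo which $q_p$ is a nonsquare be
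\[
 \{p,p_0\} \text{ if } p\mid b_0, \qquad\qquad \{p\} \text{ if } p\mid c_0.
\]
In particular $(q_p/b_0)=1$. Then choose a new prime $r\equiv11\pmod{24}$ such that
\begin{itemize}
\item $(r/q_p)=1$ if $p\mid b_0$, and $(r/q_p)=-1$ if $p\mid c_0$;
\item $t:=r\prod q_p$ is a square modulo each prime dividing $b_0$.
\end{itemize}
Let $n$ be either of $b_0t$ and $b_0c_0t$. Then $n\equiv13\pmod{24}$. It suffices to find a point of the required kind on $C_n$ in both cases.

\medskip
\noindent{\em Step 2: The class $-b_0$ lies in $\Sel(n)$.}
By Lemma~\ref{L:local}, we need $(-b_0,n)_p=1$ for $p\mid n$. If $p\mid b_0$, this holds because $n/b_0$ is a square modulo $p$. At the other primes dividing $n$, we need $-b_0$ to be a square. For $p\mid c_0$ this was noted above. Finally, quadratic reciprocity gives $(-b_0/q_p)=(q_p/b_0)=1$ and $(-b_0/r)=(r/b_0)=(t/b_0)=1$.

\medskip
\noindent{\em Step 3: We have $\Sel(n)=\langle -n,-b_0\rangle$ and $\Sel'(n)=\langle n\rangle$.}
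By Lemma~\ref{L:local}, an element of either group has the form $\alpha=\pm\prod_{p\mid n}p^{u(p)}$ with $u(p)\in\F_2$. Multiplying by $-n$ or $n$, we may assume $u(r)=0$. At $q=q_p$, Lemma~\ref{L:local}(b) says that
\[
 \sum_{p'\mid n,\ (p'/q)=-1}\bigl(u(p')+u(q)\bigr)=0.
\]
If $p\mid b_0$, this reads $u(p)=u(p_0)$. If $p\mid c_0$, it reads $u(p)=0$ when $p\mid n$, and $u(q_p)=0$ when $p\nmid n$. Hence $\alpha=\pm b_0^{\,u}Q$, where $u\in\{0,1\}$ and $Q$ is a product of primes $q_p$ with $p\mid n$.

Suppose $\alpha\in\Sel(n)$. Multiplying by $-b_0$, we may assume $u=0$. Then $\alpha$ is a square modulo each prime dividing $b_0$. Since $(Q/b_0)=1$ and $(-1/b_0)=-1$, we get $\alpha=Q$. Suppose instead that $\alpha\in\Sel'(n)$. Then $\alpha>0$ and $\alpha\equiv1\pmod4$, so again $\alpha=Q$.

If $q_p$ divided $Q$, then $Q$ would be a nonsquare unit at $p$, contrary to Lemma~\ref{L:local}(b). So $Q=1$.

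\medskip
\noindent{\em Step 4: The class comes from a point.}
Let $C$ be $C_n$ or $C_n'$. Its $2$-Selmer group has dimension at most $\dim\Sel(n)+\dim\Sel'(n)=3$. Since $C$ has full rational $2$-torsion,
\[
 \rank C(\Q)+\dim\Sha(C)[2]\le1.
\]
So the $2^\infty$-Selmer corank is at most $1$, and $\Sha(C)$ is finite by Theorem~\ref{T:converse}. Then $\dim\Sha(C)[2]$ is even \cite{Cassels}, hence $0$. The cokernel of $C_n(\Q)\to\Sel(n)$ embeds in $\Sha(C_n')[2]$, so $-b_0$ is the class of a rational point.
\end{proof}

\subsection{Two Diophantine sets}

\begin{lemma}\label{L:Phi}
There is a Diophantine set $\Phi\subseteq L$ containing $\Z_{\ge0}$ such that no element of $\Phi$ has odd negative valuation at a good place.
\end{lemma}

\begin{proof}
For $\xi\in L$ put $c=1+24\xi$ and $b=1-144c$. Let $\Phi$ be the set of $\xi$ for which $bc\ne0$ and there is an $n\in L^\times$ such that $C_n$ and $C_{nc}$ both have an $L$-point with $x$-coordinate in $bL^{\times2}$. By Proposition~\ref{P:two twists}, $\Z_{\ge0}\subseteq\Phi$.

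Suppose that $\xi\in\Phi$ and that $v(\xi)$ is odd and negative. Then $v(b)=v(c)=v(\xi)$. Lemma~\ref{L:even} shows that $v(n)$ and $v(nc)$ are both odd, which is impossible since $v(c)$ is odd.
\end{proof}

\begin{proposition}\label{P:V}
There is a Diophantine set $\VV\subseteq L^\times\times L$ with these properties.
\begin{enumerate}
\item[(a)] If $(b,c)\in\VV$, then $v(c)>0$ at every good place $v$ at which $v(b)$ is odd.
\item[(b)] If $b\in\Q^\times$ and $c\in\Q$, and $v_p(c)>0$ for every prime $p$ at which $v_p(b)$ is odd, then $(b,c)\in\VV$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\VV$ be the set of $(b,c)\in L^\times\times L$ for which there are $d,u,e,w,\alpha,\beta\in L$ with
\[
 b=\pm du^2, \qquad cw=de, \qquad \alpha de+\beta w=1,
\]
and with $\gamma^4d\in\Phi$ for each $\gamma\in\{1,e,w,\alpha,\beta\}$.

(a) Put $\kappa=v(d)$, which is odd. For $\gamma\ne0$ the number $v(\gamma^4d)$ is odd, hence positive. Thus $\kappa>0$, and $v(\gamma)>-\kappa/4$ for each $\gamma$. So $v(\alpha de)>0$ and $v(\beta w)=0$. It follows that $v(w)<\kappa/4$, and $v(c)=v(de)-v(w)>\kappa/2$.

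(b) Take $d$ to be a positive squarefree integer. It divides the numerator of $c$, so we may write $c=de/w$ in lowest terms and choose $\alpha,\beta\in\Z$. Each $\gamma^4d$ then lies in $\Z_{\ge0}$.
\end{proof}

\section{Descending to a number field}

This section reduces our problem to a height bound on a suitable Diophantine set.

\begin{proposition}\label{P:vertical}
Let $A$ be an elliptic curve over $\Q$ with $A(\Q)$ infinite, and let $K\subseteq L$ be a number field with $A(L)=A(K)$. Let $U\subseteq L^\circ$ be a Diophantine set containing an infinite arithmetic progression of integers. Suppose that there is a constant $B>0$ such that
\begin{equation}\label{E:bound}
 h(x)\le B\log N(x) \qquad\text{for all } x\in U.
\end{equation}
Then $K$ is Diophantine in $L$.
\end{proposition}

\begin{proof}
Let $z\in\Q(A)$ be a uniformizer at $O$. Let $\Sigma$ be the set of ratios $z(Q')/z(Q)$, where $Q,Q'\in A(L)$ are neither zeros nor poles of $z$. It is a Diophantine subset of $L$, and it is contained in $K$. For a nonzero integer $n$, the ratio $z(nQ)/z(Q)$ tends to $n$ as $Q$ tends $p$-adically to $O$. Taking for $Q$ a highly divisible multiple of a rational point of infinite order, we see that $n$ can be approximated by elements of $\Sigma\cap\Q$ at any finite set of primes.

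Fix an integer $J>(2B+1)[K:\Q]$. Let $T$ be the Diophantine set of $x\in U$ for which there are $y_1\in\Sigma\cap L^\circ$, $y_2\in\Sigma$ and $c_1,\dots,c_J\in L$ such that
\begin{gather}
 \bigl(g_i(x),\; g_i(x)/g_i(y_1)-1\bigr)\in\VV \quad\text{for all } i, \label{E:first}\\
 x-y_2=c_1\cdots c_J, \qquad \bigl(g_i(y_1),c_j\bigr)\in\VV \quad\text{for all } i,j. \label{E:second}
\end{gather}

First, $U\cap\Z\subseteq T$. Indeed, given $x\in U\cap\Z$, choose $y_1\in\Sigma\cap\Q$ close to $x$ at the primes dividing $g_1(x)g_2(x)\ell$. Then \eqref{E:first} holds by Proposition~\ref{P:V}(b). Let $M$ be the product of the primes at which some $g_i(y_1)$ has odd valuation, and choose $y_2\in\Sigma\cap\Q$ with $v_p(x-y_2)\ge J$ for all $p\mid M$. Then \eqref{E:second} holds with $c_j=M$ for $j<J$ and $c_J=(x-y_2)/M^{J-1}$.

Second, $T\subseteq K$. Let $x\in T$, and suppose that $\sigma x\ne x$ for some $\sigma\in\Gal(L/K)$. Let $q\mid N(x)$, and choose $i$ and a place $v$ above $q$ with $v(g_i(x))$ odd. By \eqref{E:first}, $v(g_i(y_1))$ is odd too. Let $\qq$ be the prime of $K$ under $v$. Since $y_1\in K$, the number $w(g_i(y_1))$ is odd for {\em every} place $w$ of $L$ above $\qq$. By \eqref{E:second}, $w(x-y_2)\ge J$ for all these $w$. They are permuted by $\sigma$, which fixes $y_2$, so $w(x-\sigma x)\ge J$ for all of them. Each $q\mid N(x)$ therefore contributes at least $J\log q/[K:\Q]$ to the height of $1/(x-\sigma x)$. Hence
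\[
 \frac{J}{[K:\Q]}\log N(x)\le h(x-\sigma x)\le 2h(x)+\log2\le(2B+1)\log N(x),
\]
contrary to the choice of $J$.

The set $R$ of quotients of differences of elements of $T$ is thus Diophantine, and $\Q\subseteq R\subseteq K$. If $(\omega_i)$ is a basis of $K$ over $\Q$, then $K=\sum_i R\,\omega_i$.
\end{proof}

\section{A height inequality}

\begin{lemma}\label{L:height}
Assume $\mathrm{U}(L)$. Then there is a constant $B_0$ such that
\[
 h(x)\le B_0\bigl(\log N(x)+\delta(x)\bigr) \qquad\text{for all } x\in L^\circ.
\]
\end{lemma}

\begin{proof}
Let $G_1(X,Z)=XZ(X-Z)(X^2+21XZ+112Z^2)$, a form with five distinct zeros. By Belyi's theorem \cite{Belyi} there is a nonconstant $\varphi\in\Q(x)$, unramified away from $\{0,1,\infty\}$, that maps these zeros into $\{0,1,\infty\}$. Let $e=\deg\varphi$. By the Hurwitz formula, $\varphi^{-1}\{0,1,\infty\}$ has $e+2$ points. So it is the zero set of $G_1G_2$ for an integral form $G_2$ of degree $e-3$. We may ignore the finitely many $x$ in this set.

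Let $F=\Q(x)$. For a prime $\qq$ of $F$, put
\[
 \lambda_\qq=\frac{\log\mathbf{N}\qq}{[F:\Q]}, \qquad
 m_i(\qq)=v_\qq(G_i(x,1))-(\deg G_i)\min\{0,v_\qq(x)\}\ge0.
\]
The product formula gives $\sum_\qq m_i(\qq)\lambda_\qq\le(\deg G_i)\,h(x)+O(1)$. Here and below the implied constants do not depend on $x$ or $F$.

If $v_\qq(x)\ge0$, then $m_1(\qq)=v_\qq(g_1(x))+v_\qq(g_2(x))$; otherwise $m_1(\qq)=-v_\qq(g_2(x))$. Hence, for $\qq$ not above $S$, the number $m_1(\qq)$ is even unless $\qq\mid N(x)$. Therefore
\[
 \sum_{m_1(\qq)>0}\lambda_\qq\le\tfrac52\,h(x)+\log N(x)+O(1).
\]

Put $t=\varphi(x)$. Away from a fixed finite set of rational primes, $t$ reduces to $0$, $1$ or $\infty$ at $\qq$ only if $m_1(\qq)+m_2(\qq)>0$. Since $F/\Q(t)$ is unramified outside $S$, computing $\nu(t)$ in $F$ changes it by $O(1)$. Thus
\[
 \nu(t)\le\left(e-\tfrac12\right)h(x)+\log N(x)+O(1).
\]
Also $h(t)=e\,h(x)+O(1)$ and $\delta(t)\le\delta(x)$. Apply $\mathrm{U}(L)$ with $\varepsilon=1/(4e)$. Since $(1+\varepsilon)(e-\frac12)\le e-\frac14$ and $\log N(x)\ge1$, the lemma follows.
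\end{proof}

\section{Descent on twists of $X_0(49)$}\label{S:descent}

We now remove the term $\delta(x)$ for cyclotomic fields. This section uses neither $\mathrm{U}(L)$ nor Theorems \ref{T:converse} and~\ref{T:NF}.

\subsection{The tower}

Let $s>1$ be squarefree, and let $m$ be a positive multiple of $84$ and of $s$. Put
\[
 L_j=\Q(\mu_{ms^j}), \qquad L=\bigcup_{j\ge0}L_j, \qquad
 \Gamma_j=\Gal(L/L_j)=\prod_{p\mid s}(1+ms^j\Z_p),
\]
and let $S$ be the set of primes dividing $m$. We will use three elementary facts.
\begin{enumerate}
\item[(i)] Every element of $\Gamma_{j+1}$ is a square in $\Gamma_j$.
\item[(ii)] There are only finitely many places of $L$ above each prime.
\item[(iii)] If $q\nmid m$ is prime and $j\ge\phi(m)\log_2q$, where $\phi$ is Euler's function, then $\Gamma_j$ fixes each place above $q$.
\end{enumerate}
For (iii), the decomposition group contains $u=q^{\phi(m)}\in\Gamma_0$, and $v_p(u-1)\le j$ for all $p\mid s$. So the closed subgroup generated by $u$ contains $\Gamma_j$.

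Let $k=\Q(\sqrt{-7})\subseteq L_0$ and $\pi=(1+\sqrt{-7})/2$. Then $\OO_k=\Z[\pi]$, and $2\OO_k=\pp\bar\pp$ with $\pp=(\pi)$.

\subsection{Quadratic characters unramified above $\bar\pp$}

For $N\ge1$ prime to $m$, let $H_N$ be the group of characters $\GG_L\to\{\pm1\}$ that are unramified except possibly above $\pp$ and above the odd primes dividing $mN$. The group $\Gamma_0$ acts on it.

Write $\rho(F)$ for the $2$-rank of the class group of a number field $F$. Friedman \cite{Friedman}, extending Washington \cite{Was78}, proved the following. In the cyclotomic $\prod_{p\mid s}\Z_p$-extension of an abelian number field, the $2$-adic valuation of the class number of the layer with indices $(n_p)_{p\mid s}$ is constant if $s$ is odd, and is a linear function of $n_2$ alone if $s$ is even, once all the indices are large.

\begin{lemma}\label{L:class}
The numbers $\rho(L_j)$ are bounded.
\end{lemma}

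\begin{proof}
For odd $s$, this is immediate from Friedman's theorem. For even $s$, fix a large $i$, and let $F_j=\Q(\mu_{m(s/2)^i2^j})$. For $j\ge i$ the extension $L_j/F_j$ has odd degree, so the $2$-class group of $F_j$ injects into that of $L_j$. By Friedman's theorem the two groups have the same order, so $\rho(L_j)=\rho(F_j)$. The latter is bounded because the $\mu$-invariant of the $\Z_2$-extension $\bigcup F_j$ of $F_0$ vanishes; see \cite{FW} and \cite[Proposition~13.23]{Was97}.
\end{proof}

\begin{lemma}\label{L:H1}
The group $H_1$ is finite.
\end{lemma}

\begin{proof}
Any finite subset of $H_1$ comes from characters of some $F=L_j$ satisfying the same ramification condition. So it suffices to bound the dimension of the group of such characters independently of $j$. The number of primes of $F$ dividing $m$ is bounded by (ii), and allowing ramification at an odd prime adds at most $1$ to the dimension. We may therefore consider only characters unramified outside $\pp$.

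View these as id\`ele class characters, and restrict them to $Y=\prod_{v\mid\pp}\OO_{F,v}^\times$. The kernel of restriction has dimension $\rho(F)$. Let $F^+$ be the maximal real subfield of $F$, and let $\mathcal E$ be its unit group. As $F$ is totally complex, each restriction is trivial on the closure $\overline{\mathcal E}$ of $\mathcal E$ in $Y$. By Lemma~\ref{L:class}, it remains to bound the $2$-rank of $Y/\overline{\mathcal E}$.

Since $F=F^+k$, each prime of $F^+$ above $2$ splits in $F$, and exactly one of its two factors lies above $\pp$. Hence $Y=(\OO_{F^+}\otimes\Z_2)^\times$. By class field theory for $F^+$, the group $Y/\overline{\mathcal E}$ is a closed subgroup of the Galois group of the maximal totally real abelian extension of $F^+$ unramified outside $2$. That Galois group is topologically finitely generated, so it is enough to bound its own $2$-rank. By Kummer theory, this is the dimension of the group of totally positive classes in $(F^+)^\times/(F^+)^{\times2}$ with even valuation at every odd prime. It is at most
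\[
 \#\{\text{primes of $F^+$ above $2$}\}+\rho(F^+)+\dim\mathcal E_{+}/\mathcal E^2,
\]
where $\mathcal E_+$ is the group of totally positive units.

The first term is bounded by (ii). Let $\rho^+$ be the $2$-rank of the narrow class group $\Cl^+(F^+)$. The second term is at most $\rho^+$. So is the third, since $\mathcal E_+/\mathcal E^2$ has the same order as the kernel of $\Cl^+(F^+)\to\Cl(F^+)$, which is killed by $2$. Finally $\rho^+\le\rho(F)+1$, because the compositum of $F$ with the narrow Hilbert class field of $F^+$ is abelian and unramified over $F$.
\end{proof}

Choose $j_0$ such that $\Gamma_{j_0}$ acts trivially on $H_1$ and fixes each place above $2$. Put
\[
 j(N)=j_0+1+\lceil\phi(m)\log_2N\rceil.
\]

\begin{lemma}\label{L:HN}
The group $\Gamma_{j(N)}$ acts trivially on $H_N$.
\end{lemma}

\begin{proof}
Restriction to inertia groups embeds $H_N/H_1$ in $\bigoplus_{v\mid N}\F_2$. By (iii), each $\sigma\in\Gamma_{j(N)-1}$ acts trivially on this quotient, as well as on $H_1$. So $\sigma^2-1=(\sigma-1)^2=0$ on $H_N$. Now apply (i).
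\end{proof}

\subsection{A local condition at $2$}

Let $E$ be the elliptic curve $y^2=f(x)$. It is isomorphic over $\Q$ to
\[
 X_0(49)\colon y^2+xy=x^3-x^2-2x-1,
\]
so it has good reduction outside $7$, and complex multiplication by $\OO_k$ defined over $k$. We normalize the action so that $\pi$ multiplies invariant differentials by $\pi$. The endomorphism $\pi$ has degree $2$, and it is \'etale at every place of good reduction not above $\pp$.

Since $f(-1)=4\cdot(-23)$ is a square in $\Q_2$, there is a point $Q_0\in E(\Q_2)$ with $x$-coordinate $-1$. A small ball in the formal group gives a torsion-free, Galois-stable open subgroup $\Omega$ of $E(\Qbar_2)$. Fix $a\ge1$ so large that for all $x\in\Qbar_2$ with $|x+1|_2\le2^{-a}$,
\begin{equation}\label{E:close}
 f(x)\in\Q_2(x)^{\times2}, \quad\text{and the points of $E$ above $x$ lie in $\pm Q_0+\Omega$.}
\end{equation}

The next lemma uses a familiar device; compare \cite{Poo09,Shl18}.

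\begin{lemma}\label{L:U}
There is a Diophantine set $U\subseteq L^\circ$ containing $-1+6\cdot2^a\Z$ such that $|x+1|_2\le2^{-a}$ for every $x\in U$ and every embedding $L\hookrightarrow\Qbar_2$.
\end{lemma}

\begin{proof}
Choose a prime $\lambda\nmid m\phi(m)$. It is odd, and it divides no degree $[L_j:\Q]$. Let $D$ be the division algebra over $\Q$ with invariants $1/\lambda$ at $2$, $-1/\lambda$ at $3$, and $0$ elsewhere. Let
\[
 g=X^\lambda-t_0X^{\lambda-1}+\dots-n_0\in\Z[X]
\]
be irreducible modulo $2$ and modulo $3$; then $n_0$ is odd. Let $U$ be the set of elements of $L^\circ$ of the form
\[
 -1+2^a(\Trd\zeta-t_0), \qquad \zeta\in D\otimes L,\quad \Nrd\zeta=n_0.
\]

For $n\in\Z$, the polynomial $g-6nX^{\lambda-1}$ defines a field of degree $\lambda$ in which $2$ and $3$ are inert. This field splits $D$, so it embeds in $D$. Hence $U$ contains $-1+6\cdot2^an$.

On the other hand, $D$ remains a division algebra over each $2$-adic completion of each $L_j$. There an element whose reduced norm is a unit is integral, and so is its reduced trace.
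\end{proof}

\subsection{The field of definition of a point}

For $x\in U$, let $\chi_x\colon\GG_L\to\{\pm1\}$ be the character of $L(\sqrt{f(x)})/L$, and let
\[
 M_x=\{\,Q\in E(\Qbar): gQ=\chi_x(g)Q \text{ for all } g\in\GG_L\,\}.
\]
This $\OO_k$-module is the group of $L$-points of the twist of $E$ by $f(x)$. It contains the point $Q_x=(x,\sqrt{f(x)})$.

\begin{proposition}\label{P:level}
Let $x\in U$, and put $N=N(x)$ and $j=j(N)$. Then $M_x$ is finitely generated, and $x\in L_{j+1}$. In particular $\delta(x)\le B_1\log N(x)$, with $B_1$ independent of $x$.
\end{proposition}

\begin{proof}
Write $M=M_x$ and $\GG=\GG_{L_j}$. The character $\chi_x$ is unramified at the places not dividing $mN$, by the definition of $N(x)$. It is trivial at the places above $2$, by \eqref{E:close}. So $\chi_x\in H_N$. By Lemma~\ref{L:HN} it is fixed by $\Gamma_j$, and hence $\GG$ acts on $M$.

\medskip
\noindent{\em Step 1: The group $\GG$ acts trivially on $M/\pi M$.}
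Given $Q\in M$, choose $R\in E(\Qbar)$ with $\pi R=Q$. The Kummer map sends $Q$ to the character $g\mapsto\chi_x(g)\,gR-R$, and gives a $\GG$-equivariant injection
\[
 M/\pi M\hookrightarrow\Hom(\GG_L,E[\pi])=\Hom(\GG_L,\{\pm1\}).
\]
At the places not dividing $mN$, and at those above $\bar\pp$, the twist has good reduction and $\pi$ is \'etale. So the image lies in $H_N$, and Lemma~\ref{L:HN} applies.

\medskip
\noindent{\em Step 2: If $Q\in M$ and $\sigma\in\GG$, then $\sigma^2Q-Q$ is torsion.}
An abelian variety over a number field $F$ has only finitely many torsion points over $F(\mu_\infty)$ \cite{Ribet}. So the torsion subgroup of $M$ has finite order, say $t$. For an open normal subgroup $\GG'$ of $\GG$, put
\[
 M(\GG')=\{\,P\in M: \tau P-P \text{ is torsion for all } \tau\in\GG'\,\}.
\]
Then $t\,M(\GG')$ is fixed by $\GG'$, so $M(\GG')$ is finitely generated by the Mordell--Weil theorem.

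Choose $\GG'$ fixing $Q$, and write $M_0=M(\GG')$. It is a $\GG$-stable $\OO_k$-module, and $M_0\cap\pi M=\pi M_0$. By Step~1, $\sigma$ acts on the lattice $M_0/\text{torsion}$ by a matrix of finite order that is congruent to $1$ modulo $\pi$. The completion of $\OO_k$ at $\pp$ is $\Z_2$, so by Minkowski's lemma the square of this matrix is $1$. This proves the claim.

The action of $\GG$ on $M$ factors through $\Gal(L(\sqrt{f(x)})/L_j)$, in which the squares generate an open subgroup. So Step~2 shows that $M=M(\GG')$ for a suitable $\GG'$, and $M$ is finitely generated.

\medskip
\noindent{\em Step 3: The element $x$ lies in $L_{j+1}$.}
Fix an embedding $\Qbar\hookrightarrow\Qbar_2$. Since $\Gamma_j$ fixes the places above $2$, each element of $\Gamma_j$ lifts to some $\sigma\in\GG$ in the decomposition group. By \eqref{E:close} we have $Q_x\in\pm Q_0+\Omega$, and $\sigma$ fixes $Q_0$, so $\sigma^2Q_x-Q_x\in\Omega$. This point is torsion by Step~2, hence is $O$. Thus $x$ is fixed by all squares in $\Gamma_j$, and $x\in L_{j+1}$ by (i).

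Finally, $\delta(x)\le\log(ms^{j+1})$, and $j=O(\log N)$.
\end{proof}

\section{End of proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
First let $L$ be as in Section~\ref{S:descent}, and let $U$ be as in Lemma~\ref{L:U}. Lemma~\ref{L:height} and Proposition~\ref{P:level} together give \eqref{E:bound}.

The curve $E$ has only finitely many torsion points of degree at most $2$ over $\Q$, so there is an $x_1\in U\cap\Z$ for which $Q_{x_1}$ has infinite order. Let $A$ be the twist of $E$ by $f(x_1)$. Then $A(\Q)$ is infinite, and $A(L)\simeq M_{x_1}$ is finitely generated by Proposition~\ref{P:level}. So $A(L)=A(K)$ for some number field $K\subseteq L$. By Proposition~\ref{P:vertical}, $K$ is Diophantine in $L$. By Theorem~\ref{T:NF}, so is $\Z$.

Now let $L$ be any field as in the theorem. By Theorem~\ref{T:NF} we may assume that it has infinite degree. By the Kronecker--Weber theorem, $L\subseteq\Q(\mu_{n^\infty})$ for some multiple $n$ of $84$. The subgroup fixing $L$ meets the open subgroup $\prod_{p\mid n}(1+n\Z_p)$ in a product of factors, each of them trivial or open in $1+n\Z_p$. Let $s$ be the product of the primes whose factor is trivial, and let $m$ be a large power of $n$. Then $L'=\bigcup_j\Q(\mu_{ms^j})$ is a finite extension of $L$.

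Since we assume $\mathrm{U}(L)$ and not $\mathrm{U}(L')$, we apply only the unconditional results of Section~\ref{S:descent} to $L'$, using the same $S$ and $\ell$ for both fields. They provide a set $U'\subseteq L'$ and a curve $A$ as above. Expanding the unknowns in a basis of $L'$ over $L$ shows that $U=U'\cap L$ is Diophantine in $L$. The number $N(x)$ is the same whether computed in $L$ or in $L'$, because $L'/L$ is unramified outside $S$. Lemma~\ref{L:height} for $L$ and Proposition~\ref{P:level} for $L'$ therefore give \eqref{E:bound} on $U$. The group $A(L)\subseteq A(L')$ is finitely generated, and we conclude as before that $\Z$ is Diophantine in $L$.

The coefficients of the defining system are polynomials over $\Q$ in a single $\theta\in L$. Replace $\theta$ by a new unknown, required to be a root of its minimal polynomial. Every root is the image of $\theta$ under an automorphism of $L$, and automorphisms fix $\Z$, so the new system still defines $\Z$. Its coefficients may be taken to be integers. An algorithm for Hilbert's tenth problem over $L$ would now yield one over $\Z$, contradicting \cite{Mat}.
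\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:towers}]
A prime $p$ that ramifies in a Galois number field contributes at least $\frac12\log p$ to its logarithmic root discriminant. So only finitely many primes ramify in $L$. As $\delta$ is bounded, Lemma~\ref{L:height} gives \eqref{E:bound} with $U=L^\circ$. Apply Proposition~\ref{P:vertical} and Theorem~\ref{T:NF}, and remove the parameters as above.
\end{proof}

\begin{remark}
The value of $B_0$ in Lemma~\ref{L:height} is irrelevant, since $J$ is chosen after it. So both theorems would follow without $\mathrm{U}(L)$ from any proof of that one inequality, with any constant.
\end{remark}

\end{document}
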